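\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\up}{\overline p}
\newcommand{\lp}{\underline p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{\textbf{Liouville theorems and a priori bounds for quasilinear Lane--Emden systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two Liouville theorems for the cyclic system
\[
-\Delta_{p_i}u_i=a(x)\,u_{i+1}^{q_i},\qquad i=1,\dots,m,\quad u_{m+1}=u_1,
\]
valid for all $p_i>1$, $q_i>0$ and $n\ge2$. When $a=1$, there is no nontrivial nonnegative Dirichlet solution in a half-space that is bounded on strips. When $a=x_n$, there is no nontrivial nonnegative bounded solution in $\R^n$. Consequently, in every smooth bounded domain, convex or not, a priori bounds follow from the Liouville property in the whole space alone, even for weights that change sign. The obstacles are the lack of a Harnack inequality for the individual components and the degeneracy of the operators. We replace the Harnack inequality by relative estimates obtained from a doubling argument. We handle the degeneracy in the half-space by a two-point maximum principle, which turns monotonicity in one direction into monotonicity in a cone of directions.
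\end{abstract}

\section{Introduction}
This paper concerns nonnegative solutions $u=(u_1,\dots,u_m)$ of the quasilinear Lane--Emden system
\begin{equation}\label{eq:half}
-\Delta_{p_i}u_i=u_{i+1}^{q_i}\quad\text{in }H:=\{x\in\R^n:x_n>0\},\qquad u_i=0\quad\text{on }\partial H,
\end{equation}
and of its indefinite counterpart
\begin{equation}\label{eq:indef}
-\Delta_{p_i}u_i=x_n\,u_{i+1}^{q_i}\quad\text{in }\R^n.
\end{equation}
Here $n\ge2$, $m\ge1$, $p_i>1$, $q_i>0$, indices are taken modulo $m$, and $\Delta_pv=\dv(|\nabla v|^{p-2}\nabla v)$. Solutions are weak solutions of class $C^1$ up to the boundary. The system is called superlinear if
\begin{equation}\label{eq:super}
q_1\cdots q_m>(p_1-1)\cdots(p_m-1).
\end{equation}
Both problems come from the blow-up analysis of
\begin{equation}\label{eq:dom}
-\Delta_{p_i}u_i=a(x)\,u_{i+1}^{q_i}\quad\text{in }\Omega,\qquad u_i=0\quad\text{on }\partial\Omega.
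\end{equation}
Concentration at the boundary produces \eqref{eq:half}, concentration at a regular zero of $a$ produces \eqref{eq:indef}, and concentration at an interior point where $a>0$ produces
\begin{equation}\label{eq:entire}
-\Delta_{p_i}u_i=u_{i+1}^{q_i}\quad\text{in }\R^n.
\end{equation}
In general \eqref{eq:dom} has no variational structure, so a priori bounds are also the main route to existence.

When all $p_i=2$, the half-space problem goes back to Gidas and Spruck \cite{GS}. Chen, Lin and Zou \cite{CLZ} excluded bounded solutions of the equation and of the two-component system for all exponents larger than one. Monotone and strip-bounded solutions were treated by Dupaigne, Sirakov and Souplet \cite{DSS} for the equation and by Li and Souplet \cite{LS1,LS2} for the system. Cheng, Huang and Zou \cite{CHZ} treated solutions stable outside a compact set, and general scalar nonlinearities are covered in \cite{HZZ}. The indefinite equation $-\Delta u=x_nu^q$ was studied by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCDN}, Lin \cite{Lin}, Du and Li \cite{DL}, and Pol\'a\v cik and Quittner \cite{PQ}. Wei, Xu and Yang \cite{WXY} recently settled its polyharmonic version for bounded solutions.

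For a single $p$-Laplace equation in $H$, Zou \cite{Zou} proved nonexistence in the subcritical range. Farina, Montoro, Riey and Sciunzi \cite{FMRS,FMS} proved monotonicity of solutions with bounded gradient and deduced nonexistence below an exponent of Joseph--Lundgren type. For quasilinear systems the half-space theorem has been missing, and the existence theory has been built so as to avoid it. Cl\'ement, Man\'asevich and Mitidieri \cite{CMM} worked with radial solutions in a ball. Azizieh, Cl\'ement and Mitidieri \cite{ACM} worked in convex domains, under restrictions on $(p_1,p_2)$, where moving planes keep the maxima away from the boundary. Outside the semilinear case, the only nonexistence results we know for \eqref{eq:half} with $m\ge2$, or for \eqref{eq:indef} with any $m$, are those that also hold for supersolutions. They require small exponents. We remove all restrictions on the exponents.

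\begin{theorem}\label{thm:half}
Let $p_i>1$ and $q_i>0$. If $u$ is a nonnegative solution of \eqref{eq:half} that is bounded on every strip $\{0<x_n<L\}$, then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{thm:indef}
Let $p_i>1$ and $q_i>0$. If $u$ is a nonnegative bounded solution of \eqref{eq:indef}, then $u\equiv0$.
\end{theorem}

Thus \eqref{eq:entire} is the only obstruction to a priori bounds.

\begin{theorem}\label{thm:bounds}
Assume \eqref{eq:super}, and assume that \eqref{eq:entire} has no bounded positive solution. Let $\Omega$ be a bounded $C^2$ domain. Let $a\in C^1(\overline\Omega)$ satisfy $a\ne0$ on $\partial\Omega$ and $\nabla a\neq0$ on $\{a=0\}$.
\begin{itemize}
\item[(i)] For every $K\ge0$ there is $C$ such that $\max_i\|u_i\|_\infty\le C$ whenever the functions $u_i\in C^1(\overline\Omega)$ are nonnegative, vanish on $\partial\Omega$, and satisfy
\[
\bigl|\Delta_{p_i}u_i+a(x)u_{i+1}^{q_i}\bigr|\le K\bigl(1+u_i^{p_i-1}\bigr)\quad\text{in }\Omega.
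\]
\item[(ii)] If $a>0$ on $\overline\Omega$, then \eqref{eq:dom} has a positive solution.
\end{itemize}
\end{theorem}

Under \eqref{eq:super}, the relations
\begin{equation}\label{eq:alpha}
q_i\alpha_{i+1}=(p_i-1)\alpha_i+p_i,\qquad q_i\beta_{i+1}=(p_i-1)\beta_i+1
\end{equation}
have unique solutions, and these are positive. For $m=2$ and $p_1,p_2<n$, the hypothesis on \eqref{eq:entire} holds if $\alpha_i\ge(n-p_i)/(p_i-1)$ for some $i$ \cite{BP}. In this range Theorem~\ref{thm:bounds} gives existence in every $C^2$ domain, with no further condition on $p_1,p_2$. For $m=1$ the hypothesis holds if $q+1<np/(n-p)_+$ \cite{SZ}, so we obtain bounds for the indefinite $p$-Laplace equation in the entire subcritical range. We do not address the optimal range for \eqref{eq:entire} itself, nor solutions of \eqref{eq:half} that are unbounded on a strip.

Our starting point is the method of \cite{WXY}, which has two parts. First, the doubling lemma of \cite{PQS} bounds the derivatives of a solution relative to its size, because every rescaled limit is trivial. Second, these bounds show that a strictly positive gain dominates the loss incurred when a plane is moved slightly. Only a weak comparison principle is then needed. We adapt the first part to each component of a quasilinear system, up to a Dirichlet boundary. For one equation, such estimates come from Harnack inequalities \cite{FMS}. Theorem~\ref{thm:indef} then follows along the lines of \cite{WXY}.

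Theorem~\ref{thm:half} needs a further idea, since \eqref{eq:half} has no weight to supply a gain. We create one by comparing the values of $u_i$ at two points joined by a curve in a cone whose aperture shrinks with height. At an extremal pair the two gradients have different lengths, and this difference is the gain (Proposition~\ref{prop:cone}). The construction is in the spirit of Korevaar's gradient estimate \cite{Kor} and Caffarelli's sup-convolutions of variable radius \cite{Caf}. Cone monotonicity rules out critical points, which lets the planes move, and in the end it forces $u$ to be one-dimensional.

Section~\ref{sec:prelim} contains the comparison principles and the relative estimates. The three theorems are proved in Sections~\ref{sec:half}, \ref{sec:indef} and~\ref{sec:bounds}.

\section{Comparison Principles and Relative Estimates}\label{sec:prelim}
Write $x=(x',t)$ with $t=x_n$, let $\nabla'$ be the gradient in $x'$, and put
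\[
\Sigma_L=\{0<t<L\},\qquad x^\lambda=(x',2\lambda-t).
\]
We use the following known facts, valid for $1<p<\infty$.
\begin{itemize}
\item[(F1)] A bound on $|v|+|\Delta_pv|$ in a ball gives a $C^{1,\alpha}$ bound in smaller balls \cite{DiB,Tol}. The same holds up to a $C^2$ boundary on which $v=0$ \cite{Lie}. If $\Delta_pv$ is Lipschitz near a point where $\nabla v\ne0$, then $v$ is $C^2$ near that point.
\item[(F2)] Nonnegative $C^1$ functions with $-\Delta_pv\ge0$ satisfy the strong minimum principle and the Hopf lemma \cite{Vaz}.
\item[(F3)] A nonnegative $p$-harmonic function in $\R^n$ is constant \cite{HKM}. A nonnegative $p$-harmonic function in $H$ vanishing on $\partial H$ is a multiple of $t$ \cite[Theorem~3.1]{KSZ}.
\item[(F4)] If $\Delta_pv\in L^2_{\rm loc}$, then $|\nabla v|^{p-2}\nabla v\in W^{1,2}_{\rm loc}$ \cite[Theorem~2.1]{CM}.
\item[(F5)] If $v\ge0$ is continuous and $\Delta_pv\ge0$ in $B_r(y)$, then $v(y)^q\le Cr^{-n}\int_{B_r(y)}v^q$ for every $q>0$, with $C=C(n,p,q)$ \cite[Theorem~3.34]{HKM}.
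\end{itemize}
If $v\ge0$ and $-\Delta_pv\ge\kappa\ge0$ in $B_r(y)$, comparison with the torsion function gives
\begin{equation}\label{eq:torsion}
v(x)\ge c\,\kappa^{1/(p-1)}\bigl(r^{p'}-|x-y|^{p'}\bigr),\qquad p'=\tfrac p{p-1}.
\end{equation}
Taking $y=re_n$, $x=e_n$ and $r\to\infty$, we see that
\begin{equation}\label{eq:nohalf}
v\ge0\ \text{ and }-\Delta_pv\ge\kappa\ge0\ \text{ in a half-space}\quad\Longrightarrow\quad\kappa=0.
\end{equation}
Define $\theta>0$ by $\theta^m\prod q_i=\prod(p_i-1)$, so that \eqref{eq:super} means $\theta<1$. There are $\gamma_i>0$ with $\gamma_i(p_i-1)=\theta\gamma_{i-1}q_{i-1}$. For all $A_i>0$ they satisfy
\begin{equation}\label{eq:product}
\prod_i\Bigl(A_{i+1}^{q_i}A_i^{1-p_i}\Bigr)^{\gamma_i}=\prod_iA_i^{(1-\theta)\gamma_{i-1}q_{i-1}}.
\end{equation}

A standard argument disposes of the systems that are not superlinear.

\begin{lemma}\label{lem:sub}
If $\theta\ge1$, there are no $u_i\in C^1(\overline H)$, positive in $H$, with $-\Delta_{p_i}u_i\ge u_{i+1}^{q_i}$ in $H$.
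\end{lemma}

\begin{proof}
For $r\ge1$ let $A_i=\inf_{B_r(3re_n)}u_i$. Comparison with a radial $p_i$-harmonic function in $B_{3r}(3re_n)\setminus B_r(3re_n)$ gives $u_i\ge cA_i$ in $B_{2r}(3re_n)$ and $u_i(e_n)\ge cA_i/r$. Hence $A_i\le Cr$, and $A_i^{p_i-1}\ge cr^{p_i}A_{i+1}^{q_i}$ by \eqref{eq:torsion}. Now \eqref{eq:product} yields
\[
1\ge c\,r^{\sum\gamma_ip_i-(\theta-1)\sum\gamma_iq_i}=c\,r^{\sum\gamma_i(1+q_i)},
\]
which is false for large $r$.
\end{proof}

The next lemma will be used where the weight is negative.

\begin{lemma}\label{lem:absorb}
Let $u_i$ be continuous, with $0\le u_i\le M$ and $\Delta_{p_i}u_i\ge u_{i+1}^{q_i}$ weakly in $B_{4r}(y)$ for all $i$. Then $u_{i+1}(y)^{q_i}\le Cr^{-p_i}$, with $C$ independent of $r$ and $y$.
\end{lemma}

\begin{proof}
The Caccioppoli inequality gives $\int_{B_{2r}(y)}|\nabla u_i|^{p_i}\le Cr^{n-p_i}$. Testing with a cutoff function then gives $\int_{B_r(y)}u_{i+1}^{q_i}\le Cr^{n-p_i}$. Apply (F5) to $u_{i+1}$.
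\end{proof}

For comparison in strips we test with a high power of the difference, as in \cite{FMRS}. Put
\[
\up=\max\{2,p_1,\dots,p_m\},\qquad\lp=\min\{2,p_1,\dots,p_m\},\qquad N=n\up.
\]

\begin{lemma}[Weak comparison in a strip]\label{lem:strip}
Let $S=\{t_1<t<t_2\}$. Let $v_i,w_i\in C^1(\overline S)\cap W^{1,\infty}(S)$ have bounded $p_i$-Laplacians, with $v_i\le w_i$ on $\partial S$. Set
\[
\psi_i=(v_i-w_i)_+,\qquad g_i=|\nabla v_i|+|\nabla w_i|,\qquad\zeta=e^{-\varepsilon|x'|},\qquad E_i=\int_Sg_i^{p_i-2}|\nabla\psi_i|^2\psi_i^{N-1}\zeta.
\]
There is $\eta>0$, depending only on $p_1,\dots,p_m$, such that $v_i\le w_i$ in $S$ for all $i$ provided that
\begin{equation}\label{eq:small}
\sum_i\int_S(\Delta_{p_i}w_i-\Delta_{p_i}v_i)\,\psi_i^N\zeta\le\eta\sum_iE_i\qquad\text{for all small }\varepsilon>0.
\end{equation}
In particular, this holds if $-\Delta_{p_i}v_i\le-\Delta_{p_i}w_i$ for all $i$.
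\end{lemma}

\begin{proof}
Let $D_i=g_i^{p_i-2}|\nabla\psi_i|^2$, with $D_i=0$ where $\nabla\psi_i=0$. Test with $\psi_i^N\zeta$ and use the usual monotonicity and continuity inequalities for $\xi\mapsto|\xi|^{p-2}\xi$. If $\eta$ is small, \eqref{eq:small} gives
\[
\sum_iE_i\le C\varepsilon\sum_i\int_Sg_i^{p_i-2}|\nabla\psi_i|\,\psi_i^N\zeta.
\]
Since $|\nabla\psi_i|\le g_i\le C$, we have $g_i^{p_i-2}|\nabla\psi_i|\le CD_i^{1-1/\lp}$ and $|\nabla\psi_i|^{\up}\le CD_i$. The Poincar\'e inequality on vertical segments and Young's inequality now give
\[
I:=\sum_i\int_S\psi_i^{N-1+\up}\zeta\le C\sum_iE_i\le C\varepsilon^{\lp}\sum_i\int_S\psi_i^{N-1+\lp}\zeta.
\]
Let $\chi=(\up-\lp)/(N-1+\up)$, so that $(n-1)\chi<1<\lp$. By H\"older's inequality and $\int_S\zeta=C\varepsilon^{1-n}$,
\[
I\le C\varepsilon^{\lp-(n-1)\chi}I^{1-\chi}.
\]
Since $I$ does not decrease as $\varepsilon\downarrow0$, it must vanish.
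\end{proof}

In the rest of this section $u\not\equiv0$ is a solution as in Theorem~\ref{thm:half} or Theorem~\ref{thm:indef}. For \eqref{eq:half} we extend $u$ oddly in $t$, so that $|\Delta_{p_i}u_i|=|u_{i+1}|^{q_i}$ in $\R^n$. By (F1), in both cases $u$ is bounded in $C^{1,\alpha}$ on every strip $\{|t|\le L\}$. Define
\[
R_i=u_i/t\quad\text{for \eqref{eq:half}},\qquad R_i=u_i\quad\text{for \eqref{eq:indef}}.
\]

\begin{lemma}\label{lem:base}
The functions $R_i$ are continuous and positive on $\overline H$, and
\begin{equation}\label{eq:reflect}
|u_i(x',-t)|\le u_i(x',t)\qquad(t\ge0).
\end{equation}
Moreover, let $u$ solve \eqref{eq:indef}, let $\lambda\ge0$, and suppose that
\begin{equation}\label{eq:G}
(2\lambda-t)\,u_{i+1}(x^\lambda)^{q_i}\ge t\,u_{i+1}(x)^{q_i}\qquad\text{for all $i$ and }0<t<\lambda.
\end{equation}
Then $u_i(x)\le u_i(x^\lambda)$ for all $i$ and $t<\lambda$.
\end{lemma}

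\begin{proof}
We begin with the last assertion. The inequality in \eqref{eq:G} is automatic for $t\le0$. By Lemma~\ref{lem:absorb}, $u_i\to0$ uniformly as $t\to-\infty$. For $\delta>0$ and large $T$, Lemma~\ref{lem:strip} therefore applies in $\{-T<t<\lambda\}$ to $v_i=u_i-\delta$ and $w_i=u_i(x^\lambda)$. Let $T\to\infty$ and then $\delta\to0$. The choice $\lambda=0$ gives \eqref{eq:reflect}, which is trivial for \eqref{eq:half}.

If $u_i\equiv0$ in $H$, the equation gives $u_{i+1}\equiv0$ in $H$, and then $u\equiv0$ by iteration and \eqref{eq:reflect}. So all $u_i$ are positive in $H$ by (F2). At a zero of $u_i$ on $\partial H$ the Hopf lemma gives $\partial_tu_i>0$. For \eqref{eq:half} this says that $R_i>0$ on $\partial H$. For \eqref{eq:indef} it excludes such a zero, because $u_i\ge0$ in $\R^n$.
\end{proof}

By Lemma~\ref{lem:sub}, applied in $\{t>1\}$, condition \eqref{eq:super} must hold. We assume it from now on. Set
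\[
O(y,r)=\max_i\osc_{B_r(y)\cap\overline H}\log R_i.
\]
For $y\in H$ and $0<\rho\le y_n$, define
\[
U_i(z)=\frac{u_i(y+\rho z)}{u_i(y)},\qquad d=\frac{y_n}\rho\ge1,\qquad\ell_d(z)=1+\frac{z_n}d.
\]
The rescaled equations are
\begin{equation}\label{eq:rescaled}
\begin{aligned}
-\Delta_{p_i}U_i&=\kappa_iU_{i+1}^{q_i}\ \text{ in }\{z_n>-d\},&\kappa_i&=\rho^{p_i}u_{i+1}(y)^{q_i}u_i(y)^{1-p_i}&&\text{for \eqref{eq:half}},\\
-\Delta_{p_i}U_i&=\kappa_i\ell_dU_{i+1}^{q_i}\ \text{ in }\R^n,&\kappa_i&=y_n\rho^{p_i}u_{i+1}(y)^{q_i}u_i(y)^{1-p_i}&&\text{for \eqref{eq:indef}}.
\end{aligned}
\end{equation}
A single coefficient $\kappa_i$ need not be small, even if $\rho$ is. Only a product of them is, and the equations carry this information around the cycle.

\begin{lemma}\label{lem:rescale}
\begin{itemize}
\item[(i)] If $r\ge1$ and $O(y,2r\rho)\le K$, then $\kappa_i+\|U_i\|_{C^{1,\alpha}(B_r)}\le C(r,K)$.
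\item[(ii)] Let $y_k\in\Sigma_L$ and $0<\rho_k\le y_{k,n}$ satisfy $\rho_k\min_iu_i(y_k)\to0$. Suppose that $O(y_k,r\rho_k)$ is bounded in $k$ for every $r$. Then $O(y_k,r\rho_k)\to0$ for every $r$. For \eqref{eq:half}, moreover, $U_{i,k}-\ell_{d_k}\to0$ in $C^1_{\rm loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $\{z_n\ge-d\}$, the function $U_i$ equals $R_i(y+\rho z)/R_i(y)$, multiplied by $\ell_d$ in the case \eqref{eq:half}. Reflection across $\{z_n=-d\}$ brings a point below this plane closer to the origin. Hence \eqref{eq:reflect} gives $|U_i|\le C$ in all of $B_{2r}$. In $B_{1/2}$ we have $U_{i+1}\ge c$ and $\ell_d\ge\frac12$, so $1=U_i(0)\ge c\kappa_i^{1/(p_i-1)}$ by \eqref{eq:torsion}. Now apply (F1).

(ii) It suffices to argue along a subsequence. By (i), we may assume that $d_k\to d\in[1,\infty]$, $\kappa_{i,k}\to\kappa_i$, and $U_{i,k}\to U_i$ in $C^1_{\rm loc}$. The limit solves \eqref{eq:rescaled}, with $\ell_\infty=1$. The numbers $\rho_k$, $y_{k,n}$, $u_i(y_k)$ are bounded and $\theta<1$, so \eqref{eq:product} gives $\prod_i\kappa_{i,k}^{\gamma_i}\to0$. Thus $\kappa_j=0$ for some $j$.

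By (F3), $U_j=\ell_d$ in the case \eqref{eq:half} and $U_j=1$ in the case \eqref{eq:indef}. In both cases $-\Delta_{p_{j-1}}U_{j-1}\ge\kappa_{j-1}$ in $\{z_n>0\}$, and \eqref{eq:nohalf} gives $\kappa_{j-1}=0$. Repeating this step, we find that all $U_i$ equal $\ell_d$ in the first case and $1$ in the second.

It follows that $R_i(y_k+\rho_kz)/R_i(y_k)\to1$ uniformly on $B_r\cap\{z_n\ge-d_k\}$. For \eqref{eq:half} with $d<\infty$, we use here that $U_{i,k}-\ell_{d_k}$ vanishes on $\{z_n=-d_k\}$ and tends to zero in $C^1_{\rm loc}$.
\end{proof}

We can now prove the estimates that take the place of the Harnack inequality.

\begin{proposition}[Relative estimates]\label{prop:relative}
Let $L>0$.
\begin{itemize}
\item[(i)] For every $r>0$, the function $O(\cdot,r)$ is bounded on $\overline{\Sigma_L}$.
\item[(ii)] For \eqref{eq:half}, given $\varepsilon>0$ there is $\sigma>0$ such that
\[
\Bigl|\frac{t\,\nabla u_i}{u_i}-e_n\Bigr|\le\varepsilon\quad\text{for all $i$, at every point of $\Sigma_L$ where }\min_ju_j\le\sigma.
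\]
\item[(iii)] For \eqref{eq:indef}, each $\nabla\log u_i$ is bounded and uniformly H\"older continuous on $\overline{\Sigma_L}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\in\overline H$ let $\varrho(x)=\sup\{r\in(0,1]:O(x,r)\le1\}$. This function is positive and $1$-Lipschitz. By chaining along segments, (i) follows once we know that $\inf_{\overline{\Sigma_L}}\varrho>0$ for every $L$.

Suppose this infimum is zero. Apply the doubling lemma \cite[Lemma~5.1]{PQS} to $1/\varrho$ on $\{0\le t<L+1\}$, in the complete space $\overline H$. It gives points $x_k$ in this strip such that
\[
\rho_k:=\varrho(x_k)\to0,\qquad\varrho\ge\rho_k/2\quad\text{in }B_{k\rho_k}(x_k)\cap\overline H.
\]
By chaining, $O(x_k,r\rho_k)\le C(1+r)$ for $r\le k$. Lemma~\ref{lem:rescale}(ii) with $y_k=x_k+\rho_ke_n$ then gives $O(x_k,2\rho_k)\to0$. This contradicts $\varrho(x_k)=\rho_k$ and proves (i).

For (ii), take any $y_k\in\Sigma_L$ with $\min_ju_j(y_k)\to0$ and put $\rho_k=y_{k,n}$. By (i), Lemma~\ref{lem:rescale}(ii) applies and gives $\nabla U_{i,k}(0)\to e_n$.

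For (iii), let $x\in\overline{\Sigma_L}$ and take $y=x+e_n$, $\rho=1$. By (i) and Lemma~\ref{lem:rescale}(i), $u_i/u_i(y)$ is bounded in $C^{1,\alpha}$ and bounded away from zero on $B_1(x)\cap\overline H$, uniformly in $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}
Let $u\not\equiv0$ be as in Theorem~\ref{thm:half}. By (F1), every sequence of horizontal translates of $u$ has a subsequence converging in $C^1_{\rm loc}(\overline H)$. Such a limit is again a solution, so it is either zero or positive in every component.

The first lemma shows that monotonicity can only fail where all components are bounded away from zero.

\begin{lemma}\label{lem:sigma}
Given $L>0$ and $\omega_0\in(0,\pi/2)$, there is $\sigma>0$ with the following properties.
\begin{itemize}
\item[(i)] We have $\partial_tu_i>\tan\omega_0\,|\nabla'u_i|$ for all $i$ at the points of $\Sigma_L$ where $\min_ju_j\le\sigma$. In particular, this holds in $\Sigma_{t_0}$ for some $t_0>0$.
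\item[(ii)] Let $x,y$ with $0\le x_n\le y_n<L$ be joined by a $C^1$ curve $\tau\mapsto(\Gamma(\tau),\tau)$ with $|\dot\Gamma|\le\tan\omega_0$. If $u_i(x)>u_i(y)$ for some $i$, then $\min_ju_j(y)>\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:relative}(ii) and the bound $u_j\le Ct$ in $\Sigma_L$. By (i), all components increase strictly along the curve wherever $\min_ju_j\le\sigma$. So if $\min_ju_j(y)\le\sigma$, the same inequality holds on the whole curve, and $u_i(x)\le u_i(y)$ for all $i$.
\end{proof}

Fix $\omega_0\in(0,\pi/2)$ and put $b=(n+\max_i|p_i-2|)/(\lp-1)$. Define
\[
\omega_\lambda(t)=-\frac1b\log\Bigl(e^{-b\omega_0}+(1-e^{-b\omega_0})\frac t\lambda\Bigr),\qquad\phi_\lambda=\tan\omega_\lambda.
\]
The angle $\omega_\lambda$ decreases from $\omega_0$ at $t=0$ to $0$ at $t=\lambda$. It increases with $\lambda$ and satisfies $\omega_\lambda''=b(\omega_\lambda')^2$. Hence, with $A_p(\omega)=1+(p-2)\sin^2\omega$,
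\begin{equation}\label{eq:ode}
\bigl(A_{p_i}(\omega_\lambda)\,\omega_\lambda'\bigr)'\ge n\,(\omega_\lambda')^2\qquad\text{for all }i.
\end{equation}
We consider the property
\begin{equation}\tag{$C_\lambda$}
\partial_tu_i\ge\phi_\lambda(t)\,|\nabla'u_i|\quad\text{in }\Sigma_\lambda,\quad\text{for all }i.
\end{equation}

\begin{proposition}[Monotonicity in a cone]\label{prop:cone}
If $\partial_tu_i\ge0$ in $\Sigma_\Lambda$ for all $i$, then $(C_\Lambda)$ holds.
\end{proposition}

\begin{proof}
\textit{Step 1. The critical position.} For $0<\lambda\le\Lambda$, let $S_\lambda$ be the set of pairs $x=(x',t)$, $y=(y',s)$ such that
\[
0\le t\le s\le\lambda,\qquad\Psi_\lambda(x,y):=|x'-y'|-\int_t^s\phi_\lambda\le0.
\]
Each such pair is joined by a curve $\tau\mapsto(\Gamma(\tau),\tau)$ with $|\dot\Gamma|\le\phi_\lambda$, where $\Gamma$ runs along the segment from $x'$ to $y'$. Set
\[
M(\lambda)=\max_i\sup_{(x,y)\in S_\lambda}\bigl(u_i(x)-u_i(y)\bigr)\ge0.
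\]
Then $M$ is nondecreasing, and $M(\lambda)=0$ is equivalent to $(C_\lambda)$. The dilation with center $(x',0)$ and ratio $(\lambda-h)/\lambda$ sends a pair in $S_\lambda$ to a pair in $S_{\lambda-h}$, and it moves both points by at most $Ch$. Hence $M$ is Lipschitz.

By Lemma~\ref{lem:sigma}(i), $M$ vanishes for small $\lambda$. Let $\lambda_*>0$ be its largest zero in $(0,\Lambda]$, and suppose that $\lambda_*<\Lambda$. For each small $\delta>0$ there is then $\lambda\in(\lambda_*,\lambda_*+\delta)$ such that $M(\lambda)>0$ and the derivative $M'(\lambda)$ exists and is positive. All constants below are independent of $\delta$ and $\lambda$.

\medskip\noindent\textit{Step 2. An extremal pair.} Translate a maximizing sequence for $M(\lambda)$ horizontally and pass to the limit. We obtain a solution $v$, an index $i$, and a pair $(x,y)\in S_\lambda$ with
\[
v_i(x)-v_i(y)=M(\lambda).
\]
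The limit $v$ inherits the $C^{1,\alpha}$ bounds of $u$, monotonicity in $\Sigma_\Lambda$, and $(C_{\lambda_*})$. For every $\lambda'\le\Lambda$, the differences of its components on $S_{\lambda'}$ are at most $M(\lambda')$. By Lemma~\ref{lem:sigma}(ii) with $L=\Lambda+1$, we have $v_j(y)\ge\sigma$ for all $j$. Since $M(\lambda)>0$ and $v_i$ is monotone, we also have $t>0$, $r:=|x'-y'|>0$ and $s>t$.

Write $p=p_i$, $q=q_i$ and $e=(x'-y')/r$. The only constraints that can be active are $\Psi_\lambda\le0$ and $s\le\lambda$, and their gradients are independent. So there are multipliers $\mu,\mu'\ge0$ with
\[
\nabla v_i(x)=\mu\,(e,\phi_\lambda(t)),\qquad\nabla v_i(y)=\mu\,(e,\phi_\lambda(s))-\mu'e_n.
\]
If $\mu'>0$, then $s=\lambda$ and $\partial_tv_i(y)=-\mu'<0$, which is impossible. Thus $\mu'=0$. If also $\mu=0$, then both gradients vanish, and the dilation from Step~1 gives $M(\lambda-h)\ge M(\lambda)-o(h)$. This contradicts $M'(\lambda)>0$. Therefore
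\[
\mu>0,\qquad r=\int_t^s\phi_\lambda,
\]
and $v_i$ is $C^2$ near $x$ and $y$ by (F1).

\medskip\noindent\textit{Step 3. The gain.} For every vector $(\xi,\xi^*)$ tangent to $\{\Psi_\lambda=0\}$ at $(x,y)$, the second-order condition reads
\begin{equation}\label{eq:second}
D^2v_i(x)[\xi,\xi]-D^2v_i(y)[\xi^*,\xi^*]\le\mu\Bigl(\frac{|P(\xi-\xi^*)|^2}r+\phi_\lambda'(t)\xi_n^2-\phi_\lambda'(s)(\xi_n^*)^2\Bigr).
\end{equation}
Here $P$ is the orthogonal projection onto the complement of $\operatorname{span}\{(e,0),e_n\}$. When $s=\lambda$, we first get \eqref{eq:second} for $\xi_n^*<0$, using $\mu'=0$. It extends to all tangent vectors because both sides are even and continuous.

Let $\vartheta_1=\omega_\lambda(t)$, $\vartheta_2=\omega_\lambda(s)$, and
\[
\nu(\vartheta)=(e\cos\vartheta,\sin\vartheta),\qquad\nu^\perp(\vartheta)=(-e\sin\vartheta,\cos\vartheta).
\]
Then $\nabla v_i(x)=\mu\nu(\vartheta_1)/\cos\vartheta_1$ and $\nabla v_i(y)=\mu\nu(\vartheta_2)/\cos\vartheta_2$. Let $f_1,\dots,f_{n-2}$ be an orthonormal basis of the range of $P$. The vectors
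\[
\bigl(\cos\vartheta_1\,\nu(\vartheta_1),\cos\vartheta_2\,\nu(\vartheta_2)\bigr),\quad\bigl(\cos\vartheta_1\,\nu^\perp(\vartheta_1),\cos\vartheta_2\,\nu^\perp(\vartheta_2)\bigr),\quad(\cos\vartheta_1\,f_j,\cos\vartheta_2\,f_j)
\]
are tangent. Add the corresponding inequalities \eqref{eq:second}, with weight $p-1$ for the first and weight $1$ for the others. By the equation for $v_i$, the left-hand side of the sum is
\[
\mu^{2-p}\bigl(\cos^p\vartheta_2\,v_{i+1}(y)^q-\cos^p\vartheta_1\,v_{i+1}(x)^q\bigr).
\]
Since $\phi_\lambda'\cos^2\omega_\lambda=\omega_\lambda'$, the right-hand side is
\[
\mu\Bigl(A_p(\vartheta_1)\omega_\lambda'(t)-A_p(\vartheta_2)\omega_\lambda'(s)+(n-2)\frac{(\cos\vartheta_2-\cos\vartheta_1)^2}r\Bigr).
\]
The Cauchy--Schwarz inequality and $r=\int_t^s\tan\omega_\lambda$ give
\[
(\cos\vartheta_2-\cos\vartheta_1)^2=\Bigl(\int_t^s\sin\omega_\lambda\,|\omega_\lambda'|\Bigr)^2\le r\int_t^s(\omega_\lambda')^2.
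\]
Together with \eqref{eq:ode}, this yields
\[
\cos^p\vartheta_1\,v_{i+1}(x)^q\ge\cos^p\vartheta_2\,v_{i+1}(y)^q+\mu^{p-1}\int_t^s(\omega_\lambda')^2.
\]
We have $|\omega_\lambda'|\ge c$ on $[0,\lambda]$, and hence
\[
\cos^p\vartheta_2-\cos^p\vartheta_1=p\int_t^s\cos^p\omega_\lambda\,\phi_\lambda|\omega_\lambda'|\ge cr.
\]
Also $v_{i+1}(y)\ge\sigma$ and $v_{i+1}(x)\le v_{i+1}(y)+M(\lambda)$, so $v_{i+1}(x)^q-v_{i+1}(y)^q\le CM(\lambda)$. We conclude that
\begin{equation}\label{eq:gain}
r+\mu^{p-1}(s-t)\le CM(\lambda).
\end{equation}

\medskip\noindent\textit{Step 4. The loss.} Let $\widetilde\phi=\phi_{\lambda_*}$ on $[0,\lambda_*]$ and $\widetilde\phi=0$ on $(\lambda_*,\lambda]$. Then $\partial_tv_i\ge\widetilde\phi\,|\nabla'v_i|$ in $\Sigma_\lambda$, and $0\le\phi_\lambda-\widetilde\phi\le C\delta$. Integrating along the curve from $x$ to $y$ gives
\[
M(\lambda)\le\int_t^s(\phi_\lambda-\widetilde\phi)\,|\nabla'v_i|\,d\tau.
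\]
Since $|\nabla'v_i(x)|=\mu$ and the curve has length at most $C(s-t)$, we obtain
\begin{equation}\label{eq:loss}
M(\lambda)\le C\delta(s-t),\qquad M(\lambda)\le r\bigl(\mu+C(s-t)^\alpha\bigr).
\end{equation}
Moreover $r\ge c(s-t)^2$, because $\phi_\lambda(\tau)\ge c(\lambda-\tau)$. Thus \eqref{eq:gain} and the first bound in \eqref{eq:loss} give $s-t\le C\delta$ and $\mu^{p-1}\le C\delta$. Then \eqref{eq:gain} and the second bound give
\[
1\le C\bigl(\delta^{1/(p-1)}+\delta^\alpha\bigr).
\]
This is false for small $\delta$, so $\lambda_*=\Lambda$.
\end{proof}

Monotonicity in a cone makes the linearized equation uniformly elliptic after a change of unknown.

\begin{lemma}\label{lem:nondeg}
If a positive solution $v$ of \eqref{eq:half} satisfies $(C_\lambda)$, then $\partial_tv_i>0$ in $\Sigma_\lambda$ for all $i$.
\end{lemma}

\begin{proof}
Let $p=p_i$, $X=|\nabla v_i|^{p-2}\nabla v_i$ and $h=(\partial_tv_i)^{p-1}$. On compact subsets of $\Sigma_\lambda$, the field $X$ takes values in a cone $\{|X|\le CX_n\}$. On this cone $h=X_n^{p-1}|X|^{2-p}$ is a Lipschitz function of $X$. By (F4), both $X$ and $h$ belong to $W^{1,2}_{\rm loc}(\Sigma_\lambda)$.

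Outside $Z=\{X=0\}=\{h=0\}$, the function $v_i$ is $C^2$, and $\partial_tX=B\nabla h$ with
\[
B=\frac1{p-1}\Bigl(\frac{|\nabla v_i|}{\partial_tv_i}\Bigr)^{p-2}\Bigl(I+(p-2)\frac{\nabla v_i\otimes\nabla v_i}{|\nabla v_i|^2}\Bigr).
\]
Put $B=I$ on $Z$, where $\partial_tX$ and $\nabla h$ vanish almost everywhere. Then $B$ is locally bounded and locally uniformly elliptic. Differentiating the equation in $t$ gives
\[
-\dv(B\nabla h)=\partial_t\bigl(v_{i+1}^{q_i}\bigr)\ge0\qquad\text{weakly in }\Sigma_\lambda.
\]
The Hopf lemma shows that $h\not\equiv0$. Hence $h>0$ by the weak Harnack inequality \cite[Theorem~8.18]{GT}.
\end{proof}

Near the moving plane we use comparison in a narrow strip. As in \cite{DS}, the positivity of the right-hand side provides the necessary weighted Poincar\'e inequality.

\begin{lemma}\label{lem:narrow}
For every $L>0$ there is $\delta>0$ with the following property. If $0<\lambda\le L$ and $u_i(x)\le u_i(x^\lambda)$ for all $i$ and $0<t\le\lambda-\delta$, then the same inequalities hold throughout $\Sigma_\lambda$.
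\end{lemma}

\begin{proof}
We verify \eqref{eq:small} in $S=\{(\lambda-\delta)_+<t<\lambda\}$ for $v_i=u_i$ and $w_i=u_i(x^\lambda)$. Let $I_i=\int_S\psi_i^{N+1}\zeta$. Apply Lemma~\ref{lem:sigma}(ii) in $\Sigma_{2L+1}$ to vertical segments. It shows that $w_{i+1}>\sigma$ on $\{\psi_i>0\}$, so $v_{i+1}^{q_i}-w_{i+1}^{q_i}\le C\psi_{i+1}$ there. By Young's inequality, the left-hand side of \eqref{eq:small} is at most $C\sum_iI_i$.

Test the equation for $w_i$ with $\psi_i^{N+1}\zeta$. This gives
\[
\sigma^{q_i}I_i\le C\int_Sg_i^{p_i-1}|\nabla\psi_i|\psi_i^N\zeta+C\varepsilon I_i.
\]
For small $\varepsilon$ it follows that $I_i^2\le CE_iJ_i$, where $J_i=\int_Sg_i^{p_i}\psi_i^{N+1}\zeta$.

Given $\tau>0$, take $\delta$ so small that $g_i$ oscillates by at most $\tau$ on each vertical segment of $S$. On each such segment, either $g_i\le2\tau$ throughout or $g_i\ge\tau$ throughout. In the second case we use the Poincar\'e inequality for $\psi_i^{(N+1)/2}$. Altogether,
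\[
J_i\le(2\tau)^{p_i}I_i+C_\tau\delta^2E_i,\qquad\text{and hence}\qquad I_i\le(C\tau^{p_i}+C_\tau\delta)E_i.
\]
Choosing first $\tau$ and then $\delta$ small, we obtain \eqref{eq:small}.
\end{proof}

The planes can now be moved to infinity.

\begin{proposition}[Monotonicity in $H$]\label{prop:mono}
We have $\partial_tu_i\ge0$ in $H$ for all $i$.
\end{proposition}

\begin{proof}
Let $\lambda_*$ be the supremum of all $\lambda$ such that $u_i(x)\le u_i(x^{\lambda'})$ in $\Sigma_{\lambda'}$ for every $i$ and every $\lambda'\le\lambda$. Lemma~\ref{lem:sigma}(i) gives $\lambda_*>0$, and $\partial_tu_i\ge0$ in $\Sigma_{\lambda_*}$. Suppose that $\lambda_*<\infty$. Then the comparison holds at $\lambda_*$ by continuity, and $(C_{\lambda_*})$ holds by Proposition~\ref{prop:cone}.

Take $\delta$ from Lemma~\ref{lem:narrow} with $L=\lambda_*+1$. There are $\lambda_k\downarrow\lambda_*$, an index $i$, and points $x_k$ with
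\[
0<x_{k,n}\le\lambda_k-\delta,\qquad u_i(x_k)>u_i(x_k^{\lambda_k})>\sigma.
\]
The last inequality comes from Lemma~\ref{lem:sigma}(ii). Translating horizontally, we obtain in the limit a positive solution $v$ satisfying $(C_{\lambda_*})$. The differences $W_j=v_j(x^{\lambda_*})-v_j(x)$ are nonnegative in $\Sigma_{\lambda_*}$. Moreover, $W_i$ vanishes at a point where $t\le\lambda_*-\delta$ and $v_i\ge\sigma$. This point lies in $\Sigma_{\lambda_*}$.

At any zero of $W_i$ in $\Sigma_{\lambda_*}$, the gradients of $v_i$ and of its reflection agree, and they are nonzero by Lemma~\ref{lem:nondeg}. Since $W_{i+1}\ge0$, near that point $W_i$ is a nonnegative supersolution of a linear uniformly elliptic equation in divergence form. So it vanishes nearby. By connectedness $W_i\equiv0$, which gives $v_i=0$ on $\{t=2\lambda_*\}$. This contradicts the positivity of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
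Suppose that $u\not\equiv0$. By Propositions~\ref{prop:mono} and~\ref{prop:cone}, $(C_\Lambda)$ holds for every $\Lambda>0$ and every $\omega_0<\pi/2$. Letting $\Lambda\to\infty$ gives $\partial_tu_i\ge\tan\omega_0\,|\nabla'u_i|$ in $H$. Letting $\omega_0\to\pi/2$ gives $\nabla'u_i=0$. Thus $u_{i+1}$ is a positive nondecreasing function of $t$, and $-\Delta_{p_i}u_i\ge c>0$ in $\{t>1\}$. This contradicts \eqref{eq:nohalf}.
\end{proof}

\section{Proof of Theorem~\ref{thm:indef}}\label{sec:indef}
Here the weight supplies the gain. We follow the continuation argument of \cite{WXY}, with Proposition~\ref{prop:relative}(iii) in place of the second-derivative bound used there.

\begin{proof}[Proof of Theorem~\ref{thm:indef}]
Suppose that $u\not\equiv0$, and put $w_i=\log u_i$ on $\overline H$. Let $\lambda_*$ be the supremum of all $\lambda\ge0$ such that $u_i(x)\le u_i(x^{\lambda'})$ in $\{t<\lambda'\}$ for every $i$ and every $\lambda'\in[0,\lambda]$. By \eqref{eq:reflect}, $\lambda=0$ is admissible.

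Assume that $\lambda_*<\infty$. The comparison holds at $\lambda_*$, so $\partial_tw_i\ge0$ on $\{t=\lambda_*\}$. Let $\lambda=\lambda_*+\delta$ with $0<\delta<1$, and let $0<t<\lambda$. We estimate the loss by Proposition~\ref{prop:relative}(iii).

If $\lambda-t\le\sqrt\delta$, the segment from $x$ to $x^\lambda$ lies in $H$, within distance $2\sqrt\delta$ of $\{t=\lambda_*\}$. Hence
\[
w_i(x^\lambda)-w_i(x)\ge-C\delta^{\alpha/2}(\lambda-t).
\]
If $\lambda-t>\sqrt\delta$, then $t<\lambda_*$, and
\[
w_i(x^\lambda)-w_i(x)\ge w_i(x^\lambda)-w_i(x^{\lambda_*})\ge-C\delta\ge-C\sqrt\delta\,(\lambda-t).
\]
On the other hand,
\[
\log\frac{2\lambda-t}t\ge\log\Bigl(1+\frac{2(\lambda-t)}\lambda\Bigr)\ge\frac{\lambda-t}{\lambda_*+1}.
\]
So \eqref{eq:G} holds for all small $\delta$, and Lemma~\ref{lem:base} contradicts the definition of $\lambda_*$.

Therefore every $u_i$ is nondecreasing in $t$ on $\overline H$, and $u_{i+1}\ge c>0$ on $\{|x'|<1,\ t>0\}$. Applying \eqref{eq:torsion} in $B_1(Te_n)$ gives $u_i(Te_n)^{p_i-1}\ge c(T-1)$ for all $T>1$. This is impossible for a bounded solution.
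\end{proof}

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}
We use the rescaling method of \cite{GS}, with a scale adapted to the weight.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
\textit{Step 1. The a priori bound.} Suppose that $u^k$ is an unbounded sequence satisfying the hypotheses of (i). With $\alpha_i,\beta_i$ as in \eqref{eq:alpha}, let $\rho_k$ be the largest $\rho>0$ such that
\[
u_i^k(x)\le\rho^{-\alpha_i}\bigl(|a(x)|+\rho\bigr)^{-\beta_i}\qquad\text{for all $i$ and }x\in\overline\Omega.
\]
Along a subsequence $\rho_k\to0$, and equality holds for some index at a point $x_k\in\Omega$. Set
\[
s_k=|a(x_k)|+\rho_k,\qquad U_i^k(z)=\rho_k^{\alpha_i}s_k^{\beta_i}\,u_i^k(x_k+\rho_kz).
\]
Then $\max_iU_i^k(0)=1$ and
\[
U_i^k(z)\le\Bigl(\frac{s_k}{|a(x_k+\rho_kz)|+\rho_k}\Bigr)^{\beta_i}.
\]
In particular, $U^k$ is locally bounded, uniformly in $k$. By \eqref{eq:alpha},
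\[
-\Delta_{p_i}U_i^k=\frac{a(x_k+\rho_kz)}{s_k}\,(U_{i+1}^k)^{q_i}+o(1)\qquad\text{locally uniformly.}
\]
By (F1), a subsequence converges locally in $C^1$ to some $U\ge0$ with $\max_iU_i(0)=1$. The limit is defined either in $\R^n$, or in a half-space on whose boundary it vanishes. After passing to a further subsequence, there are two cases.

Case 1: $|a(x_k)|/\rho_k$ is bounded. Then $x_k$ tends to a regular zero of $a$ inside $\Omega$. The limit $U$ is bounded in $\R^n$, and the limiting weight is a nonconstant affine function. After a rigid motion, this weight is $c\,z_n$ with $c>0$. The functions $c^{\beta_i}U_i$ then solve \eqref{eq:indef}, contrary to Theorem~\ref{thm:indef}.

Case 2: $|a(x_k)|/\rho_k\to\infty$. Then $U_i\le1$, and the limiting weight is $1$ or $-1$. The weight $1$ is excluded by the hypothesis on \eqref{eq:entire}, together with (F2), and by Theorem~\ref{thm:half}. If the weight is $-1$, extend $U$ by zero when its domain is a half-space. Then $\Delta_{p_i}U_i\ge U_{i+1}^{q_i}$ in $\R^n$, and Lemma~\ref{lem:absorb} with $r\to\infty$ gives $U\equiv0$. This contradiction proves (i).

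\medskip\noindent\textit{Step 2. Existence.} Let $a>0$ on $\overline\Omega$, and let $G_i$ be the solution operator of the Dirichlet problem for $-\Delta_{p_i}$ in $\Omega$. For $\tau\ge0$ and $0\le w\in C(\overline\Omega)$, define
\[
u_m=G_m(aw^{q_m}+\tau),\qquad u_i=G_i(au_{i+1}^{q_i}+\tau)\quad(i=m-1,\dots,1),\qquad T_\tau w=u_1.
\]
By (F1), the map $(\tau,w)\mapsto T_\tau w$ is completely continuous on the cone of nonnegative functions. By homogeneity and comparison, $\|T_0w\|_\infty\le C\|w\|_\infty^\Theta$, where $\Theta=\prod q_i/(p_i-1)>1$. So $T_0$ has fixed point index $1$ on small balls.

Fix a ball $B\Subset\Omega$. For a fixed point of $T_\tau$, let $A_i=\inf_Bu_i$. Comparison with $G_i(\mathbf 1_B)$ gives
\[
A_i^{p_i-1}\ge c\,(A_{i+1}^{q_i}+\tau).
\]
Hence $A_1\ge cA_1^\Theta$, which bounds $A_1$ and therefore $\tau$. Thus $T_{\tau_0}$ has no fixed point for some $\tau_0>0$. By (i) with $K=\tau_0$, the fixed points of $T_\tau$ with $0\le\tau\le\tau_0$ are uniformly bounded. By homotopy invariance, $T_0$ has index $0$ on large balls.

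Consequently $T_0$ has a nonzero fixed point. The corresponding solution of \eqref{eq:dom} is positive by (F2).
\end{proof}

\end{document}
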